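\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\Heeg}{\mathcal{H}}
\newcommand{\gen}{\mathfrak{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}

\title[Instantons, Heegaard diagrams, and the lantern relation]{Sutured instanton homology, Heegaard diagrams, and the lantern relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin, Li, and Ye showed that the dimension of sutured instanton homology is at most the number of generators of any admissible Heegaard diagram. We give a short proof from Floer's exact triangle, excision, and the blow-up formula, with no bypass maps, surface gradings, or sutured decomposition theorems. The lantern relation gives the bound up to a universal constant, and taking disjoint unions removes the constant.
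\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A balanced sutured manifold $(M,\gamma)$ has a sutured instanton homology, defined by Kronheimer and Mrowka \cite{KM10}, and a sutured Heegaard Floer homology, defined by Juh\'asz \cite{Juh}. According to \cite[Conjecture 7.24]{KM10}, one should have
\begin{equation}\label{eqn:conj}
\SHI(M,\gamma)\cong\SFH(M,\gamma)\otimes\C .
\end{equation}
As far as we know this is still open. The purpose of this note is to give a simpler proof of a theorem of Baldwin, Li, and Ye which supports it.

For a sutured Heegaard diagram $\Heeg=(\Sigma,\alpha,\beta)$ with $k$ curves of each kind, write $\gen(\Heeg)$ for the set of unordered $k$-tuples of points of $\alpha\cap\beta$ which use every curve exactly once. These tuples generate Juh\'asz's complex when $\Heeg$ is admissible, a condition recalled in \S\ref{ssec:proof}.

\begin{theorem}[{\cite[Theorem 1.1]{BLY}}]\label{thm:main}
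Every admissible diagram $\Heeg$ for a balanced sutured manifold $(M,\gamma)$ satisfies
\[\dim_\C\SHI(M,\gamma)\leq|\gen(\Heeg)|.\]
\end{theorem}

A rational homology sphere $Y$ is a \emph{strong L-space} \cite{LL} if it has a diagram with $|H_1(Y)|$ generators. Since $\dim_\C I^\#(Y)\geq|H_1(Y)|$ by \cite[Corollary 1.4]{Sca}, applying the theorem to the complement of a ball gives the following.

\begin{corollary}[\cite{BLY}]
Every strong L-space $Y$ has $\dim_\C I^\#(Y)=|H_1(Y)|$.
\end{corollary}

\subsection{On the proof}
We keep the two-step outline of \cite{BLY} and replace the proof of each step. A \emph{vertical tangle} $T\subset M$ is a union of disjoint properly embedded arcs, each oriented from $R_-(\gamma)$ to $R_+(\gamma)$. Drilling out these arcs and adding a meridional suture for each produces a balanced sutured manifold $(M_T,\gamma_T)$. The main step is the following.

\begin{theorem}[{\cite[Theorem 1.9]{BLY}}]\label{thm:tangle}
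Let $T$ be a vertical tangle whose class in $H_1(M,\partial M;\Q)$ vanishes. Then
\[\dim_\C\SHI(M,\gamma)\leq\dim_\C\SHI(M_T,\gamma_T).\]
\end{theorem}

Li and Ye \cite{LY} had proved this when each component of $T$ is rationally nullhomologous. The proof of the general case in \cite{BLY} rests on their lemmas, on a graded form of the bypass exact triangle \cite{BS22}, on the multigradings of Ghosh and Li \cite{GL}, and on the behavior of these gradings under stabilization and decomposition \cite{Li}. None of this is used here.

Instead, we close $T$ up to a knot in a closure of $M$. We replace this knot and a homologous reference knot by the mapping torus of a diffeomorphism $\phi$ of a fixed surface, and let $f(\phi)$ be the dimension of one eigenspace in the instanton homology of the result. Floer's triangle then shows two things.
\begin{itemize}
\item A nonseparating Dehn twist changes $f$ by at most a multiple of $\dim\SHI(M_T,\gamma_T)$.
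\item A boundary Dehn twist, after many others, changes $f$ by exactly $2\dim\SHI(M,\gamma)$.
\end{itemize}
By the lantern relation, a boundary twist is a product of six nonseparating twists. This proves Theorem \ref{thm:tangle} up to a universal constant. Both sides are multiplicative under disjoint union, so the constant can be dropped.

The second step bounds $\SHI$ for diagrams in which every region meets the boundary. In \cite{BLY} it uses a direct sum formula for disk decompositions. We apply Floer's triangle at one crossing at a time.

Several ideas here are borrowed. Comparing two exact triangles, one of which splits for large framing, is the strategy of \cite{LY}. Joining the components of $T$ into one curve, and the use of admissibility in \S\ref{ssec:proof}, come from \cite{BLY}. Lemma \ref{lem:vanish} is a crude adjunction inequality, proved by the usual blow-up argument; compare \cite{KM95,BS23}. The band in \S\ref{ssec:full} is modeled on Baldwin and Sivek's derivation of the bypass triangle from Floer's \cite{BS22}. Removing a constant by taking powers is the familiar tensor power trick. To our knowledge, the use of this trick and of the lantern relation in this problem is new.

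\subsection{Organization}
Section \ref{sec:inequality} lists the standard facts we need and proves Theorem \ref{thm:tangle}. Section \ref{sec:proof} deduces Theorem \ref{thm:main}, and \S\ref{sec:further} raises a question.

\section{A dimension inequality}\label{sec:inequality}

Manifolds are oriented, and sutured manifolds may be disconnected. We abbreviate $\dim_\C\SHI(M,\gamma)$ to $h(M)$. The manifold with diagram $(\Sigma,\alpha,\beta)$ is $\Sigma\times[-1,1]$ with 2-handles attached along $\alpha\times\{-1\}$ and $\beta\times\{1\}$.

\subsection{Background}\label{ssec:background}
An \emph{admissible pair} $(Y,w)$ is a closed connected 3-manifold with a 1-cycle that meets some closed surface an odd number of times. Its instanton homology $I_*(Y)_w$ is a finite-dimensional complex vector space, which up to isomorphism depends on $w$ only through its mod 2 class. It carries commuting operators $\mu(\pt)$ and $\mu(S)$ for $S\in H_2(Y)$. Write $I_*(Y|S,\lambda)_w$ for the simultaneous generalized $(\lambda,2)$-eigenspace of $(\mu(S),\mu(\pt))$. For a connected surface $R$, put $I_*(Y|R)_w=I_*(Y|R,2g(R)-2)_w$. We use the following five facts.

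\smallskip\noindent\textbf{(A) Adjunction} \cite[Corollary 7.2]{KM10}. If $w\cdot R$ is odd and $R$ is homologous to a connected surface of smaller positive genus, then $I_*(Y|R)_w=0$.

\smallskip\noindent\textbf{(B) Closures} \cite[\S7.4]{KM10}. Take a connected \emph{auxiliary surface} $A$ of genus at least two with $\partial A\cong\gamma$, and glue $A\times[-1,1]$ to $M$ along the suture. The result $\widetilde M$ has two boundary components of the same genus. Identifying them gives a \emph{closure} $(Y,R)$, where $R$ is their common image. If $w_0$ is a circle obtained by closing up an arc $\pt\times[-1,1]$ in $A\times[-1,1]$, then $h(M)=\dim I_*(Y|R)_{w_0}$ for all choices.

In particular, $h$ is unchanged by gluing a product $Q\times[-1,1]$ along part of the suture, provided each component of $Q$ meets the new suture. Indeed, $Q$ can be counted as part of the auxiliary surface.

\smallskip\noindent\textbf{(C) Unions and examples.} For balanced $M$ and $M'$ we have $h(M\sqcup M')=h(M)h(M')$. This is the excision theorem \cite[Theorem 7.7]{KM10}, applied to $R$ and $R_+(\gamma)\cup A\cup R_-(\gamma')$; it is also recorded in \cite[Lemma 4.2]{Yang}. Product sutured manifolds have $h=1$ \cite[\S7]{KM10}. The diagram consisting of an annulus, with $\alpha$ and $\beta$ both isotopic to its core, has $h=2$. Indeed, adding a band gives a diagram for $S^1\times S^2$ minus a ball, and $\dim I^\#(S^1\times S^2)=2$ \cite[\S7]{Sca}.

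\smallskip\noindent\textbf{(D) Floer's triangle} \cite{Flo}, \cite[Theorem 2.1]{Sca}. Let $E$ be a compact connected 3-manifold bounded by a torus, containing a 1-cycle $w$ and a closed surface $S$ with $w\cdot S$ odd. Let $Y_1,Y_2,Y_3$ be its fillings along three slopes which pairwise meet once, and let $J\subset Y_1$ be the core of the filling. After possibly exchanging $Y_2$ and $Y_3$, there is an exact triangle
\[\cdots\to I_*(Y_1)_{w+J}\to I_*(Y_2)_w\to I_*(Y_3)_w\to I_*(Y_1)_{w+J}\to\cdots.\]
Its maps are induced by 2-handle cobordisms, the first being the trace of the surgery on $J$ which yields $Y_2$. They commute with $\mu(S)$ and $\mu(\pt)$, so the triangle restricts to the spaces $I_*(Y_i|S,\lambda)$ for each $\lambda$.

\smallskip\noindent\textbf{(E) Blowing up.} A cobordism $(W,\nu)$ between admissible pairs assigns to each polynomial $z$ in classes of $H_2(W)$ a map $\Phi_{W,\nu}(z)$ on instanton homology. This is linear in $z$, and $\Phi_{W,\nu}(1)$ is the usual cobordism map. If $\widehat W=W\#\overline{\mathbb{CP}}{}^2$ has exceptional sphere $e$, then for all such $z$,
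\[\Phi_{\widehat W,\nu}(z)=\pm\Phi_{W,\nu}(z),\qquad \Phi_{\widehat W,\nu+e}(z)=0,\qquad \Phi_{\widehat W,\nu+e}(ez)=\pm\Phi_{W,\nu}(z).\]
These are the lowest-order terms of the blow-up formula \cite{FS}, which is local near $e$ and so holds for cobordism maps; see \cite[\S5.1]{BS23}.

\smallskip
Two consequences will be needed. The first deals with the extra cycle $J$ in (D).

\begin{lemma}\label{lem:bundle}
Let $(Y,R)$ be a closure of $M$. If $w\cdot R$ is odd and $w\cdot x$ is even for every $x\in H_2(M;\Z/2)$, then $\dim I_*(Y|R)_w=h(M)$.
\end{lemma}

\begin{proof}
Use $\Z/2$ coefficients. As $H_2(\widetilde M,M)\cong H_2(A,\partial A)$, the group $H_2(\widetilde M)$ is spanned by $H_2(M)$ and $R$. By duality, $w$ and $w_0$ agree in $H_1(\widetilde M,\partial\widetilde M)=H_1(Y,R)$, so they differ by a curve on $R$. Adding such a curve does not affect $I_*(Y|R)$, by excision with $S^1\times R$ \cite[Theorem 7.7 and Proposition 7.8]{KM10}.
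\end{proof}

\begin{lemma}\label{lem:vanish}
For each $g\geq1$ there is an integer $\ell_g$ with the following property. If a cobordism $(W,\nu)$ between admissible pairs contains a closed connected surface $G$ of genus $g$ with $G\cdot G\geq\ell_g$, then it induces the zero map.
\end{lemma}

\begin{proof}
Let $V=I_*(S^1\times G)_{S^1\times\pt}$ and $\ell_g=\dim V+1$. Choose $r\in\{\ell_g-1,\ell_g\}$ with $r+\nu\cdot G$ odd. By Cayley--Hamilton, some monic polynomial $p$ of degree $r$ has $p(\mu(G))=0$ on $V$.

Blow up $W$ at $\ell=G\cdot G\geq r$ points of $G$, and set $\hat\nu=\nu+e_1+\dots+e_r$. The proper transform $\widehat G$ represents $G-e_1-\dots-e_\ell$, has trivial normal bundle, and meets $\hat\nu$ an odd number of times. Split the blown-up cobordism along the boundary of a neighborhood $D^2\times\widehat G$. With $p(\widehat G)$ inserted, the relative invariant of this neighborhood lies in $p(\mu(G))V=0$. Hence
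\[\Phi_{\widehat W,\hat\nu}\big(p(G-e_1-\dots-e_\ell)\big)=0.\]
Expand the left side into monomials. By (E), a monomial contributes only if it is divisible by $e_1\cdots e_r$. Since $p$ has degree $r$, the only such term is $(-1)^r r!\,e_1\cdots e_r$, and it contributes $\pm r!\,\Phi_{W,\nu}(1)$.
\end{proof}

\subsection{A family of closed 3-manifolds}\label{ssec:family}
Glue two four-holed spheres along three pairs of boundary circles. This gives a genus-two surface $F$ with boundary components $\partial_1F$ and $\partial_2F$. Let $d\subset F$ be a curve parallel to $\partial_1F$. The lantern relation \cite[Proposition 5.1]{FM} in the first four-holed sphere reads
\begin{equation}\label{eqn:lantern}
\tau_d=\tau_{c_1}\tau_{c_2}\tau_{c_3}\tau_{c_4}^{-1}\tau_{c_5}^{-1}\tau_{c_6}^{-1}.
\end{equation}
Here $c_4,c_5,c_6$ are the gluing circles, and each of $c_1,c_2,c_3$ splits the four holes into two pairs. All six curves are nonseparating in $F$.

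Now let $T=T_1\cup\dots\cup T_{n-1}$ be a vertical tangle with $[T]=0$ in $H_1(M,\partial M;\Z)$. In $A\times[-1,1]\subset\widetilde M$, choose disjoint product arcs
\[T_0,\qquad T'_0,\dots,T'_{n-1},\qquad t.\]
Form a closure $(Y,R)$ in which $T_0,\dots,T_{n-1}$ join up, in this cyclic order, to a knot $K$; the arcs $T'_0,\dots,T'_{n-1}$ likewise join up to a knot $K'$; and $t$ closes up to a circle $w$.

\begin{lemma}\label{lem:closure}
The closure can be chosen so that $[K]=[K']$ in $H_1(Y;\Z)$.
\end{lemma}

\begin{proof}
Since $T$ is homologous in $M$ to a chain in $\partial M$, the image of $[K]-[K']$ in $H_1(Y,R)=H_1(\widetilde M,\partial\widetilde M)$ is carried by $A\times[-1,1]$. It is therefore a multiple of $[t]$, and the multiple is $K\cdot R-K'\cdot R=0$. Thus $[K']-[K]$ is represented by a loop in $R$. Base this loop at a point of $K\cap R$, keeping it away from the other points of $K\cup K'\cup w$. Composing the gluing map with the push of that point around the loop adds the loop to $[K]$, and leaves $Y$, $R$, $K'$, and $w$ as they were.
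\end{proof}

Fix such a closure. Parametrize neighborhoods of $K$ and $K'$ by $D^2\times\R/n\Z$, so that $T_j$ and $T_j'$ lie over $[j-\frac12,j+\frac12]$ and $R$ meets each neighborhood in the disks at half-integer heights. Let $N$ be the complement of these neighborhoods. For a diffeomorphism $\phi$ of $F$ which is the identity near $\partial F$, define
\[X_\phi=N\cup\frac{F\times[0,n]}{(x,n)\sim(\phi(x),0)}.\]
Here $\partial_1F\times\R/n\Z$ is glued to the torus around $K$, and $\partial_2F\times\R/n\Z$ to the torus around $K'$, preserving heights. The fibers at half-integer heights cap off $R\cap N$ to a closed oriented surface $S\subset X_\phi$, which meets $w$ once. Set
\[\lambda=-\chi(S)-2n,\qquad f(\phi)=\dim I_*(X_\phi|S,\lambda)_w.\]
The number $\lambda$ is chosen to become the top eigenvalue once $S$ has been compressed $n$ times.

Let $c$ be one of $d,c_1,\dots,c_6$. Place it in a fiber at height just below $n$, framed by that fiber, so that it misses $S$ and $w$. Surgery on $c$ with coefficient $-1/m$ turns $(X_\phi,S,w)$ into $(X_{\phi\tau_c^m},S,w)$. Let $X_{\phi,c}$ be the result of $0$-surgery, and $J\subset X_{\phi,c}$ the core of the new solid torus. Finally, let $Z(\phi,c)$ be the balanced sutured manifold with diagram $(F,\phi(c),c)$. It does not depend on $M$ or $T$.

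\begin{lemma}\label{lem:zero}\leavevmode
\begin{enumerate}
\item If $c$ is nonseparating, then $\dim I_*(X_{\phi,c}|S,\lambda)_{w+J}=h(Z(\phi,c))\,h(M_T)$.
\item The knot $J\subset X_{\id,d}$ is nullhomologous, and $\dim I_*(X_{\id,d}|S,\lambda)_{w+J}=2h(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_c$ be $F$ compressed along $c$, and let $B$ be the cobordism from $F$ to $F_c$ given by a 2-handle along $c$. Take a block $F\times[\epsilon,n-\epsilon]$ containing $c$ and the $n$ fibers in $S$. The $0$-surgery replaces this block by
\[B\ \cup\ \big(F_c\times[\tfrac12,n-\tfrac12]\big)\ \cup\ -B.\]
The knot $J$ consists of the cocores of the two 2-handles and two product arcs in the middle piece.

Form $S_c$ from $S$ by replacing each $F\times\{j+\frac12\}$ with $F_c\times\{j+\frac12\}$. These two surfaces have the same boundary, and each separates the top of the new block from its bottom, so they are homologous. Therefore
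\[[S_c]=[S],\qquad -\chi(S_c)=\lambda,\qquad (w+J)\cdot S_c\ \text{is odd}.\]
Cutting $X_{\phi,c}$ along $S_c$ leaves the union of the following pieces:
\begin{itemize}
\item $M_T\cup(A^\circ\times[-1,1])$, where $A^\circ$ is $A$ minus the $n+1$ disks for $T_0,T'_0,\dots,T'_{n-1}$;
\item for $1\leq j\leq n-1$, a copy of $F_c\times[-1,1]$, attached to the tubes around $T_j$ and $T_j'$;
\item one copy of $-B\cup_\phi B=Z(\phi,c)$, attached to the tubes around $T_0$ and $T_0'$.
\end{itemize}

(1) If $c$ is nonseparating, then $A^\circ$ and the copies of $F_c$ form a connected surface. With this as auxiliary surface, $(X_{\phi,c},S_c)$ is a closure of $M_T\sqcup Z(\phi,c)$. The cycle $w+J$ misses $M_T$ and meets $Z(\phi,c)$ in the two cocores. Both $c$ and $\phi(c)$ are nonzero in $H_1(F;\Z/2)$, so a mod 2 class in $H_2(Z(\phi,c))$ runs over both 2-handles or over neither. It thus meets $w+J$ evenly. Now apply Lemma \ref{lem:bundle} and (C).

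(2) Take an arc $\delta\subset F$ from $\partial_1F$ to $\partial_2F$ which crosses $d$ once. The surgery curve punctures the annulus $\delta\times\R/n\Z\subset X_{\id}$ once. Its meridian, which is isotopic to $J$, is therefore homologous in $X_{\id,d}$ to the difference of a longitude of $K$ and a longitude of $K'$, up to sign. By Lemma \ref{lem:closure}, this difference is homologous in $N$ to a combination of meridians of $K$ and $K'$. Each of these meridians is homologous within a fiber to $\pm d$, which bounds after the surgery. Hence $[J]=0$.

The surface $F_d$ consists of a disk bounded by $\partial_1F$ and a connected surface bounded by $\partial_2F$. The copies of the disk refill the tubes around $T_1,\dots,T_{n-1}$, and the copies of the other component join $A^\circ$. So $(X_{\id,d},S_d)$ is a closure of $M\sqcup Z(\id,d)$. Up to a product piece, $Z(\id,d)$ is the annulus example of (C), so $h(Z(\id,d))=2$ by (B). The claim follows from Lemma \ref{lem:bundle} and (C).
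\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem \ref{thm:tangle}]
Replacing each component of $T$ by $q$ parallel copies multiplies $[T]$ by $q$. It changes $M_T$ only by a product piece, which does not affect $h(M_T)$. We may therefore assume that $[T]=0$ integrally, and use the notation of \S\ref{ssec:family}.

The slopes $-1/m$ on $d$ are exactly those which meet the slope $0$ once. Thus the manifolds $X_{\tau_d^m}$, for $m\in\Z$, are all the integer surgeries on the nullhomologous knot $J\subset X_{\id,d}$, and consecutive values of $m$ give consecutive framings. Fix a connected Seifert surface for $J$, of genus $g\geq1$. In the trace of $\ell$-surgery it caps off to a surface of square $\ell$. Choose $m$ so that the framings for $m$ and $m+1$ are both at least $\ell_g$. By Lemma \ref{lem:vanish}, the map out of $X_{\id,d}$ vanishes in the triangle (D) relating $X_{\id,d}$, $X_{\tau_d^m}$, and $X_{\tau_d^{m+1}}$. Lemma \ref{lem:zero}(2) then gives
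\begin{equation}\label{eqn:jump}
\big|f(\tau_d^{m+1})-f(\tau_d^m)\big|=2h(M).
\end{equation}

Next, let $\psi_i$ be the product of the first $i$ factors on the right of \eqref{eqn:lantern}, so that $\psi_0=\id$ and $\psi_6=\tau_d$. Since $\tau_d$ is a boundary twist, it fixes the isotopy class of every closed curve in $F$. Hence $Z(\tau_d^m\psi_{i-1},c_i)=Z(\psi_{i-1},c_i)$. Apply (D) to the $0$-, $\infty$-, and appropriate $\pm1$-surgery on $c_i\subset X_{\tau_d^m\psi_{i-1}}$. By Lemma \ref{lem:zero}(1),
\[\big|f(\tau_d^m\psi_i)-f(\tau_d^m\psi_{i-1})\big|\leq h(Z(\psi_{i-1},c_i))\,h(M_T).\]
Summing over $i$ and comparing with \eqref{eqn:jump}, we obtain
\begin{equation}\label{eqn:constant}
h(M)\leq C\,h(M_T),\qquad\text{where}\quad C=\frac12\sum_{i=1}^6h(Z(\psi_{i-1},c_i)).
\end{equation}

The constant $C$ is the same for all $M$ and $T$. So \eqref{eqn:constant} applies to the disjoint union of $r$ copies of $(M,T)$, and by (C) it says that $h(M)^r\leq C\,h(M_T)^r$. Take $r$th roots and let $r\to\infty$.
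\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Full diagrams}\label{ssec:full}
The \emph{regions} of $\Heeg=(\Sigma,\alpha,\beta)$ are the components of $\Sigma-\alpha-\beta$. Call $\Heeg$ \emph{full} if every region meets $\partial\Sigma$. In this case $H_2(M;\Z/2)=0$, since a nonzero class would be represented by handle cores together with a nonempty union of regions disjoint from $\partial\Sigma$. The following is the half of \cite[Proposition 3.1]{BLY} that we need.

\begin{proposition}\label{prop:count}
If $\Heeg$ is a full diagram for $(M,\gamma)$, then $h(M)\leq|\gen(\Heeg)|$.
\end{proposition}

\begin{proof}
We induct on $|\alpha\cap\beta|$.

Suppose first that some curve of the diagram meets no other. A copy of it in $R(\gamma)$ then bounds a disk in $M$. Both sides of the curve can be joined to $\partial\Sigma$ within regions, so this copy is nonseparating in the surface $R$ of a closure. Compressing $R$ along the disk and applying (A) gives $h(M)=0$.

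Suppose next that every curve meets another, and that each $\beta_j$ meets $\alpha$ only once. Then each $\alpha_i$ also meets $\beta$ only once. The handles cancel in pairs, so $M$ is a product and $h(M)=1=|\gen(\Heeg)|$.

In the remaining case some curve, say $\beta_1$, meets $\alpha$ at least twice. Pick $q\in\beta_1\cap\alpha$, and draw $\alpha$ horizontally and $\beta_1$ vertically near $q$. Join $q$ to $\partial\Sigma$ by two arcs, one starting to the northeast and one to the southwest, whose interiors lie in regions. Cutting a region along such an arc leaves only pieces which meet $\partial\Sigma$, so the second arc can be chosen to meet the first only at $q$. Attach an oriented band to $\Sigma$ at the two endpoints. By (B), this does not change $h$.

The two arcs and the core of the band form a simple closed curve $\beta_1'$, which meets $\alpha\cup\beta$ only at $q$. Smooth $\beta_1\cup\beta_1'$ at $q$ by joining north to northeast and south to southwest. The result is a simple closed curve $\beta_1''$, which meets $\alpha$ in exactly the points of $\beta_1\cap\alpha$ other than $q$. Replace $\beta_1$ by $\beta_1'$ or by $\beta_1''$ to get diagrams $\Heeg'$ and $\Heeg''$, for sutured manifolds $M'$ and $M''$. Every component of the complement of $\alpha\cup\beta\cup\beta_1'$ meets the boundary, so both diagrams are full. Each has fewer crossings than $\Heeg$. Sorting generators by whether they contain $q$ gives
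\[|\gen(\Heeg)|=|\gen(\Heeg')|+|\gen(\Heeg'')|.\]

The curves $\beta_1,\beta_1',\beta_1''$ lie in a once-punctured torus $U$ disjoint from the other $\beta$-curves, and up to isotopy they pairwise meet once. Attaching a 2-handle along $\partial U$ in place of $\beta_1$ creates a torus boundary component, and its fillings along these three curves are $M$, $M'$, and $M''$. Close up all three in the same way and apply (D) with $S=R$. Each of the three has $H_2(\,\cdot\,;\Z/2)=0$, so Lemma \ref{lem:bundle} identifies the terms of the triangle. By exactness and induction,
\[h(M)\leq h(M')+h(M'')\leq|\gen(\Heeg')|+|\gen(\Heeg'')|=|\gen(\Heeg)|.\qedhere\]
\end{proof}

\subsection{The proof}\label{ssec:proof}
Let $\mathcal R_1,\dots,\mathcal R_u$ be the regions of $\Heeg$ which miss $\partial\Sigma$. A \emph{periodic domain} is an integer combination $P=\sum P_i\mathcal R_i$ whose boundary is a combination of whole $\alpha$- and $\beta$-curves. Capping off periodic domains with handle cores produces every class in $H_2(M)$. The diagram is \emph{admissible} if each nonzero periodic domain has coefficients of both signs \cite{Juh}.

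\begin{proof}[Proof of Theorem \ref{thm:main}]
By Stiemke's theorem \cite{Sti}, a subspace of $\Q^u$ containing no nonzero nonnegative vector is orthogonal to some vector with positive entries. Admissibility thus provides positive integers $a_1,\dots,a_u$ with $\sum a_iP_i=0$ for every periodic domain $P$.

Mark $a_i$ points in each $\mathcal R_i$, and let $T$ consist of the arcs $\pt\times[-1,1]$ through the marked points. Its intersection number with the class of $P$ is $\pm\sum a_iP_i=0$, so $[T]=0$ in $H_1(M,\partial M;\Q)$ by duality. Deleting a small disk around each marked point turns $\Heeg$ into a full diagram for $M_T$ with the same generators. Theorem \ref{thm:tangle} and Proposition \ref{prop:count} now give
\[h(M)\leq h(M_T)\leq|\gen(\Heeg)|.\qedhere\]
\end{proof}

\section{Further directions}\label{sec:further}
Our proof of Theorem \ref{thm:tangle} compares dimensions only, and produces no map between the two groups. The approach to \eqref{eqn:conj} proposed in \cite[\S4]{BLY} asks for more: a spectral sequence from $\C^{|\gen(\Heeg)|}$ to $\SHI(M,\gamma)$ whose differentials can be understood. Tang and Ye \cite{TY} have recently developed foundations for constructing one from bypass maps. Can such a spectral sequence be extracted instead from the six triangles given by the lantern relation?

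\end{document}
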